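# Well-posedness and gradient regularity for first-order mean-field games with optimal switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomes and Patrizi proved that the stationary first-order switching mean-field game has a solution with Hölder continuous value function, for the logarithmic coupling and, under a smallness condition, for small powers. We prove existence and uniqueness for every power and in every dimension, with no smallness condition. We then show that the value function is Lipschitz and the density is bounded. Under the hypotheses of Gomes and Patrizi, the value function is $C^{1,\gamma}$ and the density is Hölder continuous. These regularity results hold on the whole torus for constant switching costs or two modes, and locally outside a nowhere dense set in general. For the logarithmic model problem we obtain the optimal regularity $C^{1,1}$. The main tool is a $C^{1,\gamma}$ theorem for membranes governed by different second-order operators.

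## 1. Introduction

### 1.1. The problem

On the torus $\mathbb T^N$ we consider, for $i=1,\dots,d$,

$$\max\Big\{H^i(Du^i,x)+u^i-g(\theta^i),\ \max_{j\ne i}\,(u^i-u^j-\psi^{ij})\Big\}=0,\tag{1}$$

$$-\operatorname{div}\big(\theta^iH^i_p(Du^i,x)\big)+\theta^i+\sum_{j\ne i}(\nu^{ij}-\nu^{ji})=1.\tag{2}$$

The switching current $\nu^{ij}$ is a finite nonnegative measure supported in $\{u^i-u^j=\psi^{ij}\}$. Our standing assumption is the following.

**(H)** The costs $\psi^{ij}$ are smooth and positive. The $H^i$ are smooth, and for some $\lambda>0$,
$$\lambda I\le H^i_{pp}\le CI,\qquad |H^i_{px}|\le C(1+|p|),\qquad |H^i_{xx}|\le C(1+|p|^2).$$
The coupling is $g(\theta)=\theta^\alpha$ with $\alpha>0$, or $g=\log$. In the latter case we put $\alpha=0$.

We write
$$s^i=H^i(Du^i,x)+u^i,\quad z^{ij}=u^i-u^j-\psi^{ij},\quad J^i=\theta^iH^i_p(Du^i,x),\quad W^i=1+|Du^i|^2.$$

A **solution** is a triple $(u,\theta,\nu)$ with $u^i\in C^0\cap W^{1,2}$, $\theta^i\ge0$ and $\theta^iW^i\in L^1$, such that (1) holds a.e., (2) holds in distributions, and

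$$s^i=g(\theta^i)\quad\text{a.e. in }\{\theta^i>0\}.\tag{3}$$

Condition (3) is the usual complementarity condition for first-order games; compare the mixed solutions of Bertucci [B]. Without it, uniqueness fails (Example 9.1).

### 1.2. Previous results

Gomes and Patrizi [GP, Theorem 1.1] assume (H), positivity of $H^i$ and a lower bound on the Lagrangians. For powers they also assume:

- $\alpha<2/N$ and $\alpha<\alpha_0(N)$, where $\alpha_0(N)\sim 1/(2N)$ for large $N$;
- $H^i_{px}(0,x)=0$, $\ H^i_p(0,x)\cdot H^i_x(0,x)=0$ and $H^i(0,x)<1$.

Their theorem gives a solution of (1)–(2) with $u\in W^{2,2}\cap C^{0,\gamma}$ and $\theta\in W^{1,2}$, where the currents are measures. Their Lipschitz bounds depend on the penalization parameter and are lost in the limit. They show that the limit of their scheme is unique, but give no uniqueness theorem for the system itself. We know of no later improvement for this system.

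For a single mode there are classical solutions for potentials of small oscillation [GMT], weak well-posedness [MT], general existence theorems [FGU], and Hölder continuity of $u$ [ADGU].

For several modes, (1)–(3) is a multiple membranes problem in which each membrane has its own quasilinear operator. When all membranes have the same operator, $C^{1,1}$ regularity is known [S, SY, WZ]. For two different linear divergence-form operators, Caffarelli, De Silva and Savin [CDS] prove Hölder continuity, and they obtain $C^{1,\gamma}$ when the operators have different orders. A fully nonlinear version with a compatibility condition is treated in [CDV].

### 1.3. New results

Some statements use the following condition. It holds in every case covered by [GP] and does not restrict $\alpha$.

**(P)** Either $g=\log$, or
$$\operatorname{tr}H^i_{px}(0,x)=H^i_p(0,x)\cdot H^i_x(0,x)=0\quad\text{and}\quad \max_{i,x}H^i(0,x)-\min_{i,p,x}H^i(p,x)<1.$$

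**Theorem 1 (well-posedness).** *Assume (H), with $N$, $d$ and $\alpha$ arbitrary. A solution exists, and $(u,\theta)$ is unique. Moreover:*

- *$u\in C^{0,\gamma}$ for some $\gamma>0$, and $(\theta^i)^{(1+\alpha)/2}\in W^{1,2}$.*
- *If (P) holds, then $\inf\theta^i>0$ and $u\in W^{2,2}$.*
- *If (P) holds or $\alpha\le1$, then $\nu^{ij}\in L^r$ for some $r>1$.*

Take a cycle $i_0,i_1,\dots,i_n=i_0$ through $n\ge3$ distinct modes. A *cycle function* is a sum $h=c_1+\dots+c_n$ in which each $c_l$ is either $\psi^{i_{l-1}i_l}$ or $-\psi^{i_li_{l-1}}$. There are finitely many cycle functions.

**Theorem 2 (gradient regularity).** *Assume (H). There is a closed nowhere dense set $\Sigma\subset\bigcup_h\partial\{h=0\}$, with $h$ ranging over the cycle functions, such that:*

*(a) Near each point outside $\Sigma$, $u$ is Lipschitz and $\theta$ is bounded.*

*(b) If (P) holds, then near each point outside $\Sigma$, for some $\gamma>0$,*
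$$u\in C^{1,\gamma},\qquad \theta\in C^{0,\gamma}\cap W^{1,2},\qquad \nu^{ij}\in L^2.$$

*(c) $\Sigma$ is empty if the costs are constant, or if $d\le2$, or if $d=3$ and $\psi^{ik}<\psi^{ij}+\psi^{jk}$ for distinct $i,j,k$.*

*(d) If (P) holds and $0$ is a regular value of every cycle function, then $\Sigma$ has Hausdorff dimension at most $N-2$ (and is empty if $N=1$).*

**Theorem 3 (optimal regularity for the model problem).** *Assume (H), with $g=\log$, $H^i(p,x)=H(p)+V^i(x)$ and constant costs. Then $u\in C^{1,1}$, $\theta$ is Lipschitz and $\nu^{ij}\in L^\infty$.*

Theorem 3 includes the model example of [GP]. Section 9 shows that $C^{1,1}$ cannot be replaced by $C^2$ in Theorem 3, and that Lipschitz cannot be replaced by $C^1$ in Theorem 2(a).

Theorem 2(b) rests on the following result.

**Theorem 4 (membranes with different operators).** *Let $\Omega\subset\mathbb R^N$ be open, let $E$ be a set of pairs $(i,j)$ of distinct indices in $\{1,\dots,d\}$, and let $0<K\le\infty$. For $|p|,|p'|\le K$, let $a^i(x,p)$ be Lipschitz in $(x,p)$ and satisfy*
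$$(a^i(x,p)-a^i(x,p'))\cdot(p-p')\ge\lambda|p-p'|^2.$$
*Suppose that $w^i\in C^0\cap W^{1,2}_{\rm loc}(\Omega)$, $|Dw^i|\le K$, $w^i\le w^j$ for $(i,j)\in E$, and*
$$-\operatorname{div}a^i(x,Dw^i)+\sum_j(\nu^{ij}-\nu^{ji})=f^i\in L^\infty.$$
*Here $\nu^{ij}$ is a nonnegative Radon measure supported in $\{w^i=w^j\}$, and is zero if $(i,j)\notin E$. Then $w\in C^{1,\gamma}_{\rm loc}\cap W^{2,2}_{\rm loc}$ for some $\gamma>0$.*

This applies, for instance, to the pair $\Delta$ and $\partial_{xx}+2\partial_{yy}$ singled out in [CDS].

**Relation to the solution in [GP].** The approximations in [GP] satisfy
$$0\le g(\theta^i)-s^i=\sum_j\beta_\epsilon(z^{ij})\le\sum_j z^{ij}_+\beta'_\epsilon(z^{ij}).$$
There $\beta_\epsilon'(z^{ij})$ is bounded in $L^1$ and $z^{ij}_+\to0$ uniformly. Their limit therefore satisfies (3), and it coincides with our solution.

**What remains open.** We do not know whether $u$ is Lipschitz across $\Sigma$. Across $\Sigma$ we prove $\theta^{(1+\alpha)/2}\in W^{1,2}$ and do not reprove the assertion $\theta\in W^{1,2}$ of [GP]. That assertion is deduced there from a bound on $\int g'(\theta)|D\theta|^2$. For $\alpha<1$ this step appears to need an upper bound on $\theta$, which Theorem 2 supplies outside $\Sigma$. Our proofs use no result of [GP].

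### 1.4. Notation

We often omit the index $i$, and $c,C$ denote positive constants. By (H), with $W=1+|p|^2$,

$$cW-C\le H\le CW,\qquad H_p\cdot p\ge cW-C,\qquad |H_p|^2+|H_x|\le CW.\tag{4}$$

Put $m(s)=e^s$ in the logarithmic case and $m(s)=s_+^{1/\alpha}$ in the power case. Then (1) and (3) give $\theta^i=m(s^i)$. The weak form of (2) is

$$\sum_i\int \big(J^i\cdot D\zeta^i+(\theta^i-1)\zeta^i\big)+\sum_{i\ne j}\int(\zeta^i-\zeta^j)\,d\nu^{ij}=0.\tag{5}$$

## 2. Uniqueness

Let $(u,\theta,\nu)$ and $(\tilde u,\tilde\theta,\tilde\nu)$ be solutions. We first check that (5) holds for continuous $\zeta\in W^{1,2}$ with $|D\zeta^i|\le|Du^i|+|D\tilde u^i|$.

The mollifications $\zeta_\delta$ converge uniformly. In the power case, $D\zeta\in L^q$ and $J\in L^{q'}$ with $q=2+2/\alpha$, which suffices. In the logarithmic case, $e^{c|D\zeta|^2}\in L^1$ for small $c$. The inequalities of Young and Jensen give
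$$c\,\theta|D\zeta_\delta|^2\le\theta\log\theta+\big(e^{c|D\zeta|^2}\big)_\delta .$$
Thus $|J||D\zeta_\delta|\le C\theta(W+|D\zeta_\delta|^2)$ is uniformly integrable, and we may pass to the limit.

Following Lasry and Lions [LL], take $\zeta=u-\tilde u$. Then $\zeta^i-\zeta^j=z^{ij}-\tilde z^{ij}$ is nonnegative on $\operatorname{supp}\nu^{ij}$ and nonpositive on $\operatorname{supp}\tilde\nu^{ij}$. Subtracting the two identities (5) and using convexity,
$$\sum_i\int(\theta^i-\tilde\theta^i)(s^i-\tilde s^i)+\tfrac\lambda2(\theta^i+\tilde\theta^i)|D\zeta^i|^2\le0.$$
Hence $\theta=\tilde\theta$. Almost everywhere on $\{\theta^i>0\}$ we get $D\zeta^i=0$ and $s^i=\tilde s^i$, so $\zeta^i=0$ there.

Now test the equation for $u$ with $\xi^i=(\tilde u^i-u^i)_+$. All terms containing $\theta$ vanish, so
$$\sum_i\int\xi^i=\sum_{i\ne j}\int(\xi^i-\xi^j)\,d\nu^{ij}\le0.$$
Thus $\tilde u\le u$, and by symmetry $\tilde u=u$. ∎

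## 3. The approximate problem

We penalize only the transport equation. Let $0<\epsilon\le1$. Put $m_\epsilon=m$ in the logarithmic case. In the power case put
$$m_\epsilon(s)=\Big(\frac{s+\sqrt{s^2+\epsilon^2}}2\Big)^{1/\alpha},\qquad\text{so that}\qquad m_\epsilon'(s)=\frac{m_\epsilon(s)}{\alpha\sqrt{s^2+\epsilon^2}}.$$
In both cases $m(s)\le m_\epsilon(s)\le m(s_++1)$, and $m_\epsilon+m_\epsilon'\to0$ as $s\to-\infty$, uniformly in $\epsilon$.

Fix a smooth nondecreasing function $b$ that vanishes exactly on $(-\infty,0]$. The approximate problem is

$$\text{equation (2), with}\quad\theta^i=m_\epsilon(s^i),\quad\nu^{ij}=\epsilon^{-1}b(z^{ij}).\tag{6}$$

We write $m'=m'_\epsilon(s)$ and
$$A=\theta H_{pp}+m'H_p\otimes H_p,\qquad \mathcal E=m'|Ds|^2+\theta|D^2u|^2.$$

Let $u$ be a smooth solution of (6). Suppose that $u^i-\varphi$ has a local minimum at a point where $z^{ij}\le0$ for all $j$. Expanding $\operatorname{div}J^i$ at that point gives

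$$1\le\theta^i-A^i:D^2\varphi-\theta^i\operatorname{tr}H^i_{px}-m'H^i_p\cdot(H^i_x+D\varphi).\tag{7}$$

**Lemma 3.1.** *Smooth solutions of (6) satisfy, uniformly in $\epsilon$,*
$$\|u\|_\infty+\sum_i\int\big((1+\theta^i)W^i+\mathcal E^i\big)+\sum_{i\neq j}\int\nu^{ij}\le C.$$
*In the power case under (P), $H^i(p,x)+u^i(x)\ge c>0$ for all $i,p,x$ when $\epsilon$ is small.*

*Proof. Lower bound.* As in [GP], consider a minimum point of $u^i(x)$ over $(i,x)$. There (7) with $\varphi=0$ gives $1\le C(m_\epsilon+m'_\epsilon)(s^i)$. So $s^i\ge-C$ at that point, and $u\ge-C$ everywhere.

In the power case under (P), (7) gives $\theta^i\ge1$, hence $s^i\ge1-\epsilon$, at that point. Thus $u\ge1-\epsilon-\max_{i,x}H^i(0,x)$, which proves the last assertion.

*Energy.* Taking $\zeta=1$ in (5) gives $\sum_i\int\theta^i=d$. Let $T=W+|u|$. By (4) and the lower bound, both $s$ and $H_p\cdot Du+u$ are at least $cT-C$. In particular $T\le\delta\theta T+C_\delta$ for every $\delta>0$. Take $\zeta=u$ and use $u^i-u^j\ge\psi^{ij}\ge c$ on $\operatorname{supp}\nu^{ij}$. This gives
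$$\sum_i\int(1+\theta^i)T^i+\sum_{i\ne j}\int\nu^{ij}\le C.$$

*Upper bound.* Choose $R$ such that $H\ge0$ and $H_p\cdot p\ge c|p|^2$ for $|p|\ge R$. Choose $k_0\ge1$ such that $\theta\ge1$ wherever $u\ge k_0$. At such points, $\theta\ge m(u)$ if $|Du|\ge R$, and $\theta\le Cm(u)$ otherwise. In both cases
$$J\cdot Du/m(u)\ge c|Du|^2-C.$$
For $k\ge k_0$ take $\zeta^i=\int_k^{\max(u^i,k)}dt/m(t)$. The terms $(\theta^i-1)\zeta^i$ and the penalty terms in (5) are nonnegative. Therefore $\bar u=\max_iu^i$ satisfies
$$\int_{\{\bar u>k\}}|D\bar u|^2\le C|\{\bar u>k\}|.$$
By the energy bound we may increase $k_0$ so that $|\{\bar u>k_0\}|\le1/2$. The Sobolev–Poincaré inequality in $W^{1,1}$ shows that $y(k)=\int(\bar u-k)_+$ satisfies $y\le C(-y')^{1+1/N}$. Since $y(k_0)\le C$, the function $y$ vanishes for $k\ge C$.

*Second derivatives.* Take $\zeta=-\Delta u$. Each penalty term equals
$$\int\epsilon^{-1}b'(z^{ij})|Dz^{ij}|^2-\nu^{ij}\Delta\psi^{ij}\ \ge\ -C.$$
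Use $D^2u\,H_p+Du=Ds-H_x$, and integrate $D\theta\cdot H_x$ by parts. We obtain
$$\sum_i\int m'|Ds|^2+\theta\big(\operatorname{tr}(D^2u\,H_{pp}D^2u)+2H_{p_lx_k}u_{x_kx_l}+\operatorname{tr}H_{xx}\big)\le C.$$
Now (H) and the energy bound give $\int\mathcal E^i\le C$. ∎

The next lemma is a Moser iteration in the spirit of [E, M]. We test all equations with the *same* monotone function of the gradient, so that the penalty has a sign.

**Lemma 3.2.** *Let the $H^i$ satisfy the bounds in (H) and (4) on a ball $B_R$, $R\le 1$. Let $w$ be a smooth solution there of*
$$-\operatorname{div}J^i+\theta^i+\sum_j\big(b^{ij}(w^i-w^j)-b^{ji}(w^j-w^i)\big)=f^i,\qquad\theta^i=m_\epsilon(s^i),$$
*where $s,J,W$ are formed from $w$, and the $b^{ij}$ are smooth and nondecreasing. Suppose that*
$$|w|\le K,\qquad\int_{B_R}\theta^iW^i\le K,\qquad|Df^i|\le K\max_j(W^j)^{1/2}.$$
*Then $|Dw|\le C$ in $B_{R/2}$, where $C$ depends on $K$, $R$ and the structural constants, but not on $\epsilon$ or the $b^{ij}$.*

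*Proof.* Put $\sigma=1$ in the logarithmic case and $\sigma=0$ in the power case. Fix $L\ge 1$ such that $s^i\ge1$ wherever $W^i\ge L$. At such points,
$$\theta\ge1,\qquad m'\le C\theta W^{\sigma-1},\qquad\mathcal F:=m'W^2+\theta W\le C\theta W^{1+\sigma}.$$
Let $Y=(W-L)_+$ and $U=\max(Y,1)$, so that $U\le W\le(1+L)U$. For real $n\ge1$ define the monotone map $T(p)=(1+|p|^2-L)_+^{2n}\,p$. The symmetric matrix $Q=DT(Dw)$ satisfies
$$Y^{2n}I\le Q\le5nY^{2n-1}W\,I.$$

Differentiate the $i$-th equation in $x_k$, multiply by $\eta^2T_k(Dw^i)$ with $\eta\ge0$ a cutoff, integrate, and sum over $i$ and $k$. The penalty contributes
$$\sum_{i,j}\int\eta^2(b^{ij})'\,(Dw^i-Dw^j)\cdot\big(T(Dw^i)-T(Dw^j)\big)\ge0.$$
Hence
$$\sum_i\int\partial_kJ_l\,\partial_l(\eta^2T_k)+\eta^2D\theta\cdot T\le\sum_i\int\eta^2Df\cdot T.$$

Since $D^2w\,H_p=Ds-H_x-Dw$, the principal term is
$$\begin{aligned}\partial_kJ_l\,\partial_lT_k={}&m'Ds\cdot Q(Ds-H_x-Dw)\\&+\theta\operatorname{tr}(QD^2w\,H_{pp}D^2w)+\theta H_{p_lx_k}(QD^2w)_{kl}\\ \ge{}& cY^{2n}\mathcal E-CnY^{2n-1}W\mathcal F.\end{aligned}$$
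Here we applied Young's inequality to $Q^{1/2}Ds$ and $Q^{1/2}D^2w$. For the other terms,
$$(|DJ|+|D\theta|)|T|\le CY^{2n}(\sqrt{\mathcal E\mathcal F}+\mathcal F),\qquad|Df^i||T(Dw^i)|\le K\max_j(Y^j)^{2n}W^j.$$
With $\beta=2n+1+\sigma$ we conclude that

$$\sum_i\int\eta^2Y^{2n}\mathcal E\le Cn\sum_i\int(\eta^2+|D\eta|^2)\,\theta U^\beta.\tag{8}$$

Let $Z=\theta^{1/2}Y^{n+1}W^{-(1+\sigma)/2}$. The bound on $m'$ gives $|DZ|^2\le Cn^2Y^{2n}\mathcal E$, and clearly $Z^2\le\theta U^\beta$. Fix $\kappa>1$ with $W_0^{1,2}\subset L^{2\kappa}$. Where $Y\ge1$,
$$Z^{2\kappa}\ge c\,\theta^\kappa U^{\kappa\beta-2\kappa\sigma}\ge c\,\theta U^{\kappa\beta}.$$
The last step uses $\theta\ge1$ if $\sigma=0$, and $\theta\ge e^{cW-C}$ if $\sigma=1$. Where $Y<1$ we have $\theta U^{\kappa\beta}=\theta\le C$.

Set $I(\beta,r)=1+\sum_i\int_{B_r}\theta U^\beta$. Sobolev's inequality for $\eta Z$ and (8) give
$$I(\kappa\beta,r)^{1/\kappa}\le C\beta^3(t-r)^{-2}I(\beta,t)\qquad(\beta\ge4,\ \ R/2\le r<t\le 3R/4).$$
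Let $M(r)=\max_i\sup_{B_r}U^i$. Since $\theta>0$, iteration gives, for some $\tau>0$,
$$M(r)\le C(t-r)^{-\tau}I(4,t)^{1/4}\le C(t-r)^{-\tau}M(t)^{3/4}\le\tfrac12M(t)+C(t-r)^{-4\tau}.$$
The standard absorption lemma [G, Lemma 6.1] yields $M(R/2)\le C$. ∎

**Lemma 3.3.** *Problem (6) has a smooth solution $u_\epsilon$.*

*Proof.* Fix $\epsilon$ and use the continuity method with the Hamiltonians $tH^i+(1-t)|p|^2/2$. At $t=0$, $u^i\equiv m_\epsilon^{-1}(1)$ is a solution.

Apply Lemma 3.1, and then Lemma 3.2 with $b^{ij}=0$ and $f^i=1-\sum_j(\nu^{ij}-\nu^{ji})$. This bounds $u$ in $C^1$, uniformly in $t$. Each $\partial_ku^i$ then solves a scalar uniformly elliptic equation $\operatorname{div}(A^iD\partial_ku^i+F)=0$ with $F$ bounded. The De Giorgi–Nash and Schauder estimates [GT] bound all derivatives of $u$. So the set of solvable $t$ is closed.

The linearization $C^{2,\gamma}\to C^{0,\gamma}$ has diagonal elliptic principal part, so it is Fredholm of index zero. Its quadratic form is
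$$\sum_i\int\theta H_{pp}D\zeta\cdot D\zeta+m'(H_p\cdot D\zeta+\zeta)^2+\epsilon^{-1}\sum_{i\ne j}\int b'(z^{ij})(\zeta^i-\zeta^j)^2,$$
which vanishes only for $\zeta=0$. By the implicit function theorem, the set of solvable $t$ is open. ∎

## 4. A De Giorgi lemma for families

Fix $q>1$ and $\Lambda>0$. We say that a family of at most $d$ bounded functions $v^i\in W^{1,q}_{\rm loc}(B_1)$ belongs to $DG(\delta)$ if

$$\sum_i\int_{B_r}|D(v^i-k)_+|^q\le\Lambda\sum_i\int_{B_t\cap\{v^i>k\}}\Big(\frac{(v^i-k)^q}{(t-r)^q}+\delta^q\Big)\tag{9}$$

for all $k\in\mathbb R$ and $0<r<t<1$. Suprema and oscillations below are essential ones.

**Lemma 4.1.** *Let $v\in DG(\delta)$.*

*(a) For every $k$,*
$$\max_i\sup_{B_{1/2}}v^i\le k+C\sum_i\|(v^i-k)_+\|_{L^q(B_{3/4})}+C\delta.$$

*(b) For each $\mu>0$ there is $c>0$ with the following property. If $\delta\le c$, and if $v^i\le1$ and $|\{v^i\le1-\mu\}|\ge\mu$ for every $i$, then $v^i\le1-c$ in $B_{1/2}$ for every $i$.*

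*Proof.* This is De Giorgi's argument; see [G, Chapter 7].

(a) The single function $V=\max_iv^i$ satisfies (9) with constant $d\Lambda$. For $h>\delta$ and $r_l=\frac12+2^{-l-2}$, put
$$y_l=h^{-q}\int_{B_{r_l}}(V-k-h+2^{-l}h)_+^q.$$
Compactly supported functions satisfy $\|f\|_q\le C|\{f\ne0\}|^{1/N}\|Df\|_q$. Together with (9) and Chebyshev's inequality, this gives $y_{l+1}\le C^{l+1}y_l^{1+q/N}$. Thus $y_l\to0$ as soon as $h\ge C\|(V-k)_+\|_{L^q(B_{3/4})}$.

(b) Constants now depend on $\mu$. Choose $\tau\in(3/4,1)$ with $|B_1\setminus B_\tau|\le\mu/2$. Put $k_l=1-2^{-l}\mu$ and $G_l^i=B_\tau\cap\{v^i>k_l\}$. As long as $\delta\le2^{-l}$, (9) gives $\|Dv^i\|_{L^q(G^i_l)}\le C2^{-l}$.

The function $\min\{(v^i-k_l)_+,k_{l+1}-k_l\}$ vanishes on a subset of $B_\tau$ of measure at least $\mu/2$. The $L^1$ Poincaré inequality therefore gives
$$|G^i_{l+1}|\le C|G^i_l\setminus G^i_{l+1}|^{1/q'}.$$
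Raising to the power $q'$ and summing, we get $|G^i_l|\le Cl^{-1/q'}$. By (a),
$$v^i\le1-2^{-l}\mu+C2^{-l}l^{-1/(qq')}+C\delta\quad\text{in }B_{1/2}.$$
Fix $l$ large, and then take $\delta$ small. ∎

## 5. Proof of Theorem 1

Uniqueness was proved in Section 2. We let $\epsilon\to0$ along subsequences.

**Step 1: compactness.** By Lemma 3.1, $u_\epsilon\to u$ weakly in $W^{1,2}$, almost everywhere and boundedly. Also $\nu_\epsilon\to\nu$ weakly as measures. Since $\int b(z^{ij}_\epsilon)\le C\epsilon$, we have $z^{ij}\le0$ a.e.

We have $\theta_\epsilon^{\alpha-1}m'\le C$ and $\theta_\epsilon^\alpha\le CW_\epsilon$. So $\theta_\epsilon^{(1+\alpha)/2}$ is bounded in $W^{1,2}$, and we may assume that $\theta_\epsilon\to\theta$ a.e. By (4), $W_\epsilon\le C(1+g(\theta_\epsilon)_+)$. Sobolev's inequality then shows that $(1+\theta_\epsilon)W_\epsilon$ is bounded in $L^r$ for some $r>1$.

For $\chi\in C_c^\infty((0,\infty))$, the fields $\chi(\theta^i_\epsilon)Du^i_\epsilon$ are bounded in $W^{1,2}$, and their weak limit is $\chi(\theta^i)Du^i$. A diagonal argument gives $Du^i_\epsilon\to Du^i$ a.e. on $\{\theta^i>0\}$. This proves (3).

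In the logarithmic case $\theta_\epsilon\ge c$. In the power case $s_\epsilon\le\theta_\epsilon^\alpha$, so convexity of $H$ gives $s\le\theta^\alpha$; moreover $J^i_\epsilon\to0$ a.e. on $\{\theta^i=0\}$. In both cases $J_\epsilon\to J$ a.e. and in $L^1$. Hence (2) holds, and $\theta^iW^i\in L^1$ by Fatou's lemma.

In the logarithmic case, (1) now follows. Also $u_\epsilon$ is bounded in every $W^{1,p}$ with $p<\infty$, so it converges uniformly to a Hölder continuous function. Steps 2 and 3 prove these facts for powers.

**Step 2: continuity.** Let $q=2+2/\alpha$. The approximations satisfy
$$J\cdot Du\ge c|Du|^q-C,\qquad|J|+|\theta-1|\le C(1+|Du|^{q-1}).$$
Call $\xi\in\mathbb R^d$ *admissible* in a ball if $\xi^i-\xi^j\le\psi^{ij}$ there. Adding the same constant to all the $\xi^i$ preserves admissibility.

For admissible $\xi$ we have $u_\epsilon^i-\xi^i\ge u_\epsilon^j-\xi^j$ on the part of $\operatorname{supp}\nu_\epsilon^{ij}$ in the ball. The test functions $\pm\eta^q(u^i_\epsilon-\xi^i)_\pm$ therefore give nonnegative penalty terms. For concentric balls $B_r\subset B_t$ within it, Young's inequality gives

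$$\sum_i\int_{B_r}|D(u_\epsilon^i-\xi^i)_\pm|^q\le C\sum_i\int_{B_t\cap\{\pm(u_\epsilon^i-\xi^i)>0\}}\Big(\frac{|u_\epsilon^i-\xi^i|^q}{(t-r)^q}+1\Big).\tag{10}$$

The same inequality holds for $u$: use $\xi^i\pm\delta$, let $\epsilon\to0$, and then let $\delta\downarrow0$.

Let $\mu^i$ be the smallest median of $u^i$ on a small ball $B_r(x_0)$. Since $z^{ij}\le0$, we have $\mu^i-\mu^j\le\sup_{B_r}\psi^{ij}$. The costs are positive and Lipschitz, so $\xi=(1-C_0r)\mu$ is admissible for a fixed $C_0$. Put
$$\omega(r)=\sum_i\operatorname{osc}_{B_r}u^i,\qquad M=\max_i\|u^i-\xi^i\|_{L^\infty(B_r)}\ge\frac{\omega(r)}{2d}.$$

Suppose that $M\ge C_1r$, with $C_1$ large. Choose the sign in
$$v^i(y)=\pm\big(u^i(x_0+ry)-\xi^i\big)/M,$$
the same for all $i$, so that some $v^{i_0}$ has supremum $1$. Then $v\in DG(r/M)$, and each $v^i$ is at most $1/2$ on at least half of $B_1$. By Lemma 4.1(b), the oscillation of $u^{i_0}$ drops by at least $cM$ on passing to $B_{r/2}$. Whether or not $M\ge C_1r$, we obtain
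$$\omega(r/2)\le(1-c)\,\omega(r)+Cr.$$
So $u$ is Hölder continuous.

Next use Lemma 4.1(a) with $\xi=(1-C_0r)u(x_0)$. For both $w=u_\epsilon$ and $w=u$,

$$\sup_{B_{r/2}(x_0)}|w-u(x_0)|\le C\Big(r^{-N}\int_{B_r(x_0)}|w-u(x_0)|^q\Big)^{1/q}+Cr.\tag{11}$$

Since $u_\epsilon\to u$ in $L^q$ and $u$ is continuous, a finite covering shows that $u_\epsilon\to u$ uniformly. Since $u\in W^{1,q}$, the right side of (11) for $w=u$ is $O(r)$ at a.e. $x_0$. By Stepanov's theorem, $u$ is differentiable a.e.

**Step 3: equation (1).** We know that $g(\theta^i)=s^i_+$. It remains to show that $s^i\ge0$ a.e. in the open set $O=\{\max_jz^{ij}<0\}$.

Let $\varphi$ be smooth, and let $u^i-\varphi$ have a strict local minimum at $x_0\in O$. Then $u^i_\epsilon-\varphi$ has local minima at points $x_\epsilon\to x_0$, and (7) gives
$$1\le C_\varphi(m_\epsilon+m_\epsilon')(s^i_\epsilon(x_\epsilon)).$$
As $\epsilon\to0$, $m_\epsilon+m_\epsilon'\to0$ uniformly on each $(-\infty,-\delta]$ with $\delta>0$. Hence $H^i(D\varphi(x_0),x_0)+u^i(x_0)\ge0$. So $s^i\ge0$ holds in $O$ in the viscosity sense, and therefore at every point of differentiability.

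**Step 4: the remaining assertions.** Uniform convergence shows that $\nu^{ij}$ is supported in $\{z^{ij}=0\}$. Under (P), Lemma 3.1 gives $\theta_\epsilon\ge c$, and hence $u\in W^{2,2}$.

If (P) holds or $\alpha\le1$, then $m'\le C(1+\theta_\epsilon)$. Thus
$$|DJ_\epsilon|\le C\big(\mathcal E_\epsilon(1+\theta_\epsilon)W_\epsilon\big)^{1/2}+C\theta_\epsilon W_\epsilon,$$
which is bounded in $L^r$ for some $r>1$. For any currents satisfying (2) and the support condition,

$$\sum_{i\ne j}\psi^{ij}\nu^{ij}=\sum_{i\ne j}(u^i-u^j)\nu^{ij}=\sum_iu^i\,(1-\theta^i+\operatorname{div}J^i).\tag{12}$$

Since $\psi^{ij}\ge c$ and $\nu^{ij}\ge0$, every $\nu^{ij}$ belongs to $L^r$. ∎

## 6. Proof of Theorem 4

A pair $(i,j)\in E$ *touches* in a set if $w^i=w^j$ at some point of that set. A set $S$ of indices is *isolated* in a ball $B$ if no pair with exactly one index in $S$ touches in $B$. When speaking of connectedness, we regard pairs as undirected edges.

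**Step 1: an energy inequality for the derivatives.** Let $S$ be isolated in $B\Subset\Omega$, and let $e$ be a coordinate vector. We claim that $w\in W^{1,\infty}_{\rm loc}\cap W^{2,2}_{\rm loc}$, and that both $v=\partial_ew$ and $v=-\partial_ew$ satisfy

$$\sum_{i\in S}\int_{\{v^i>k\}}\eta^2|Dv^i|^2\le C\sum_{i\in S}\int_{\{v^i>k\}}\Big(\eta|D\eta|(v^i-k)(|Dv^i|+\delta)+\delta^2\eta^2\Big)\tag{13}$$

with $\delta=1$, for all $k\in\mathbb R$ and $0\le\eta\in C_c^\infty(B)$. By Young's inequality, (13) implies (9) with $q=2$. In Step 2 we will need the stronger form (13).

For small $h>0$ let $D_hF=(F(\cdot+he)-F)/h$ and $v_h=D_hw$. If $x\in\operatorname{supp}\nu^{ij}$, then $w^i-w^j$ has a maximum at $x$. Hence
$$v_h^i(x)\le v_h^j(x),\qquad v_h^i(x-he)\ge v_h^j(x-he).$$
Apply $D_h$ to the equations with $i\in S$, and test with $\zeta^i=\eta^2\phi(v_h^i)$, where $\phi$ is Lipschitz and nondecreasing. These test functions are allowed because they lie in $C^0\cap W^{1,2}$. The measures contribute
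$$\frac1h\sum_{i,j\in S}\int\big[(\zeta^i-\zeta^j)(x-he)-(\zeta^i-\zeta^j)(x)\big]\,d\nu^{ij}(x)\ge0.$$
Therefore $\sum_{i\in S}\int G^i\cdot D\zeta^i\le0$, where
$$G^i=D_h[a^i(\cdot,Dw^i)]+e\int_0^1f^i(\cdot+the)\,dt.$$
The hypotheses give $|G^i|\le C(|Dv_h^i|+1)$ and $G^i\cdot Dv_h^i\ge\frac\lambda2|Dv_h^i|^2-C$. Choosing $\phi(t)=(t-k)_+$ and $\phi(t)=-(-t-k)_+$ proves (13) for $\pm v_h$.

The $v_h$ are bounded in $L^2_{\rm loc}$. With $S=\{1,\dots,d\}$, inequality (13) and Lemma 4.1(a) bound them in $L^\infty_{\rm loc}\cap W^{1,2}_{\rm loc}$. So $w\in W^{1,\infty}_{\rm loc}\cap W^{2,2}_{\rm loc}$, and $v_h\to\partial_ew$ strongly in $W^{1,2}_{\rm loc}$. Passing to the limit at levels $k'>k$, and then letting $k'\downarrow k$, proves the claim.

Under the rescaling $w(x_0+ry)/(rM)$, inequality (13) holds with the same $C$ and with $\delta=r/M$. It is also preserved when the same linear function is subtracted from all the $w^i$.

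**Step 2: reduction of the joint oscillation.** We claim that there is $\delta_0\in(0,1)$ with the following property. Suppose that functions $(w^i)_{i\in S}$ on $B_1$ satisfy these three conditions:

- All their first partial derivatives take values in $[0,1]$.
- For some coordinate vector $e$, both $v=\partial_ew$ and $-v$ satisfy (13) with $\delta\le\delta_0$.
- $S$ is connected by pairs $(i,j)$ that satisfy $w^i\le w^j$ in $B_1$ and touch in $B_{1/4}$.

Then either all $v^i\le1-\delta_0$ in $B_{1/2}$, or all $v^i\ge\delta_0$ in $B_{1/2}$.

Suppose not, and take counterexamples $w_n$ with $\delta_0=1/n$. We may assume that $S$, $e$ and the connecting pairs do not depend on $n$. Subtract a common constant from the components of $w_n$ and pass to a subsequence. Then $w_n\to w$ uniformly, and $v_n\to v=\partial_ew$ a.e. and weakly in $W^{1,2}_{\rm loc}$. Put
$$S_1=\{i\in S:\ v^i=1\text{ a.e. in }B_1\}.$$

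If $S_1$ were empty, there would be $\mu>0$ with $|\{v_n^i\le1-\mu\}|\ge\mu$ for all $i$ and all large $n$. Lemma 4.1(b) would then give the first alternative. So $S_1\neq\emptyset$. The same argument for $1-v_n$ shows that some $v^j$ vanishes identically. So $S_1\ne S$.

Let $i\in S_1$, $\tau<1$ and $t>0$. Split $B_\tau$ according to whether $v^i_n>1-t$. Using (9) at the levels $1-t$ and $0$,
$$\int_{B_\tau}|Dv_n^i|\le C_\tau\big(t+1/n+|\{v^i_n\le1-t\}|^{1/2}\big).$$
Hence $Dv_n^i\to0$ in $L^1_{\rm loc}$.

It follows that the terms with $i\in S_1$ on the right side of (13) tend to zero. Discard the corresponding terms on the left, apply Young's inequality to the remaining terms, and let $n\to\infty$. We find that the smaller family $(v^j)_{j\in S\setminus S_1}$ belongs to $DG(0)$. None of its members is identically $1$, so Lemma 4.1(b) gives
$$v^j\le1-c\quad\text{in }B_{1/2},\qquad j\in S\setminus S_1.$$

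Some connecting pair joins an index $i\in S_1$ to an index $j\notin S_1$. The function $w^i-w^j$ has one sign in $B_1$ and vanishes at a point of $\overline B_{1/4}$. But $\partial_e(w^i-w^j)\ge c$ in $B_{1/2}$. This contradiction proves the claim.

**Step 3: iteration.** Fix an index $i$ and a ball $B_{r_0}(x_0)\Subset\Omega$, and let $r_l=4^{-l}r_0$. Let $S^{(l)}$ be the connected component of $i$ in the graph of pairs that touch in $B_{r_l}(x_0)$. It is isolated in that ball, and $S^{(l+1)}\subset S^{(l)}$. Put
$$\omega_{l,e}=\max_{j\in S^{(l)}}\sup_{B_{r_l}}\partial_ew^j-\min_{j\in S^{(l)}}\inf_{B_{r_l}}\partial_ew^j,\qquad\omega_l=\sum_e\omega_{l,e}.$$
Each $\omega_{l,e}$ is nonincreasing in $l$.

For all but at most $d-1$ values of $l$ we have $S^{(l+1)}=S^{(l)}$. For such $l$, let $M=\max_e\omega_{l,e}$. If $M<r_l/\delta_0$, then $\omega_{l+1}\le Nr_l/\delta_0$. Otherwise, rescale, subtract a common linear function, and apply Step 2 in a direction attaining $M$. This gives $\omega_{l+1}\le\omega_l-\delta_0M$. In both cases
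$$\omega_{l+1}\le(1-\delta_0/N)\,\omega_l+Cr_l.$$
Therefore $\omega_l\le Cr_l^\gamma$ for some $\gamma>0$, locally uniformly in $x_0$. Since $i\in S^{(l)}$ for all $l$, the gradient $Dw^i$ is locally Hölder continuous. ∎

## 7. Proof of Theorem 2

Let $E(x)=\{(i,j):z^{ij}(x)=0\}$ be the set of active pairs at $x$. Call $x_0$ *regular* if there are smooth functions $\phi^i$ such that
$$\psi^{ij}=\phi^i-\phi^j\quad\text{near }x_0,\text{ for all }(i,j)\in E(x_0).$$
Let $\Sigma$ be the set of all other points. It is closed, because $E(x)\subset E(x_0)$ for $x$ near $x_0$.

The pairs $(i,j)$ and $(j,i)$ cannot both be active. We can always define the $\phi^i$ along a spanning forest of $E(x_0)$. Hence, if $x_0\in\Sigma$, some cycle function $h$ built from active pairs does not vanish identically near $x_0$. By telescoping, $h$ is a signed sum of the corresponding $z^{ij}$, so $h(x_0)=0$. Thus $x_0\in\partial\{h=0\}$. The boundary of a closed set is nowhere dense, so $\Sigma$ is nowhere dense.

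**(a)** Let $x_0$ be regular, and put $w^i_\epsilon=u^i_\epsilon-\phi^i$. By uniform convergence, there is a ball around $x_0$ in which $\nu_\epsilon^{ij}=0$ for all $(i,j)\notin E(x_0)$ and all small $\epsilon$. For active pairs, $\nu_\epsilon^{ij}=\epsilon^{-1}b(w^i_\epsilon-w^j_\epsilon)$.

Apply Lemma 3.2 with $f^i=1$ and the Hamiltonians $H^i(p+D\phi^i,x)+\phi^i$. By Lemma 3.1 its hypotheses hold uniformly in $\epsilon$. So $Du$, and hence $\theta=m(s)$, is bounded near $x_0$.

**(b)** Put $w^i=u^i-\phi^i$ and
$$a^i(x,p)=m\big(H^i(p+D\phi^i,x)+u^i(x)\big)\,H^i_p(p+D\phi^i,x).$$
By (a), (P) and Lemma 3.1, these fields are Lipschitz and strongly monotone for bounded $p$. Theorem 4 applies with $E=E(x_0)$ and $f^i=1-\theta^i$, and gives $u\in C^{1,\gamma}\cap W^{2,2}$ near $x_0$. Hence $\theta,J\in C^{0,\gamma}\cap W^{1,2}$ there, and (12) gives $\nu^{ij}\in L^2$.

**(c)** For constant costs, every cycle function is constant. For $d\le2$ there are no cycle functions. For $d=3$, each is, up to sign, either a sum of three costs or $\psi^{ij}+\psi^{jk}-\psi^{ik}$, and so has no zeros.

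**(d)** Let $x_0$ be a Lebesgue point of $Du$. For an active pair, the nonpositive functions $z^{ij}(x_0+ry)/r$ converge in $L^1(B_1)$ to $Dz^{ij}(x_0)\cdot y$. So $Dz^{ij}(x_0)=0$. If $x_0$ were in $\Sigma$, the cycle function found above would satisfy $h(x_0)=0$ and $Dh(x_0)=0$, contrary to the assumption.

Thus $\Sigma$ contains no Lebesgue point of $Du\in W^{1,2}$. The non-Lebesgue points of a $W^{1,2}$ function form a set of Hausdorff dimension at most $N-2$, which is empty if $N=1$ [EG, §§4.7–4.8]. ∎

## 8. Proof of Theorem 3

As in [SY, WZ], we combine quadratic separation of touching membranes with the equation for their average.

By Theorem 2, $u\in C^{1,\gamma}\cap W^{2,2}$ and $\nu^{ij}\in L^2$ on the whole torus. Put
$$a(p)=e^{H(p)}H_p(p),\qquad\rho^i=e^{V^i+u^i},\qquad P^i=Da(Du^i).$$
The matrices $P^i$ are symmetric, uniformly elliptic and Hölder continuous. Since $J^i=\rho^ia(Du^i)$, equation (2) reads

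$$\rho^iP^i:D^2u^i=f^i+\sum_j(\nu^{ij}-\nu^{ji}),\qquad f^i=\theta^i-1-D\rho^i\cdot a(Du^i)\in C^{0,\gamma}.\tag{14}$$

**Step 1: $W^{2,p}$ bounds.** Almost everywhere on $\{z^{ij}=0\}$ we have $Du^i=Du^j$ and $D^2u^i=D^2u^j$. At a.e. $x$, sum (14) over the connected component of $i$ in $E(x)$. The currents cancel, and we obtain
$$|P^i:D^2u^i|\le C.$$
Thus $\operatorname{div}J^i\in L^\infty$, and $\nu^{ij}\in L^\infty$ by (12). Calderón–Zygmund theory for continuous coefficients [GT, Chapter 9] gives $u\in W^{2,p}$ for all $p<\infty$. Fix $p=2N/\gamma$.

**Step 2: quadratic separation.** Fix $i$ and a Lebesgue point of $D^2u^i$, which we take to be the origin. All constants below are independent of this point. After a linear change of variables of bounded distortion, we may assume that $P^i(0)=I$.

For $0<r\le r_0$, with $r_0$ small and fixed, let $S(r)$ be the component of $i$ in the graph of pairs that are active somewhere in $B_r$. Gradients agree at contact points. So for $j\in S(r)$ we have $|P^j-I|\le Cr^\gamma$ in $B_{2r}$, and

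$$\Big(r^{-N}\int_{B_{2r}}|\Delta u^j-P^j:D^2u^j|^p\Big)^{1/p}\le Cr^{\gamma-N/p}=Cr^{\gamma/2}.\tag{15}$$

Let $(j,l)$ be a pair of indices in $S(r)$ that is active somewhere in $B_r$. The function $-z^{jl}$ is nonnegative and has a zero in $B_r$. By (15) and Step 1, its Laplacian is bounded in $L^p$ average on $B_{2r}$. The inhomogeneous Harnack inequality [GT, Theorems 8.17 and 8.18] gives $|z^{jl}|\le Cr^2$ in $B_r$. Consequently
$$\operatorname{osc}_{B_r}(u^j-u^i)\le Cr^2\qquad\text{for }j\in S(r).$$

**Step 3: averages of the Hessian.** Take a radial $\varphi\in C_c^\infty(B_1)$ with integral $1$. Write $\varphi_r=r^{-N}\varphi(\cdot/r)$ and $M^j(r)=\int\varphi_rD^2u^j$. Integrating by parts twice and using Step 2,

$$|M^j(r)-M^i(r)|\le C\qquad\text{for }j\in S(r).\tag{16}$$

Let $\chi\in C_c^\infty(B_1)$ be the radial function with $D\chi(y)=-y\varphi(y)$, and let $\chi_r=r^{-N}\chi(\cdot/r)$. Then $\partial_r\varphi_r=r\Delta\chi_r$, so
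$$\frac{d}{dr}M^j(r)=r\int\Delta u^j\,D^2\chi_r.$$

Consider an interval of radii on which $S(r)$ equals a fixed set $S$. Put $c^j=\rho^j(0)/\sum_{l\in S}\rho^l(0)$. When (14) is summed over $S$, the currents cancel in $B_r$. By (15) and Step 1, $\sum_{S}c^j\Delta u^j$ differs from a constant by $O(r^{\gamma/2})$ in $L^1$ average on $B_r$. Since $\int D^2\chi_r=0$,
$$\Big|\frac d{dr}\sum_{j\in S}c^jM^j(r)\Big|\le Cr^{\gamma/2-1}.$$
Together with (16), this bounds the oscillation of $M^i$ on the interval by $C$.

There are at most $d$ such intervals, $M^i$ is continuous, and $|M^i(r_0)|\le C$. Hence $|D^2u^i(0)|=\lim_{r\to0}|M^i(r)|\le C$. So $u\in C^{1,1}$, and $\theta=e^s$ is Lipschitz. ∎

## 9. Sharpness

Adding a common constant to all the $H^i$ only shifts $u$. The Hamiltonians below can therefore be made positive, as in [GP].

**Example 9.1 (uniqueness needs (3)).** Let $d=2$, $g=\log$, $\psi^{12}=\psi^{21}=1$ and $H^i=|p|^2/2+V^i$, with
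$$V^1=\log\tfrac12-1,\qquad V^2=\log\tfrac32.$$
For each $t\in[\log\frac23,0]$, the constants
$$u=(t+1,t),\quad\theta^2=\tfrac32e^t,\quad\theta^1=2-\theta^2,\quad\nu^{12}=\theta^2-1,\quad\nu^{21}=0$$
satisfy (1) and (2). Only $t=0$ satisfies (3).

**Example 9.2 (in Theorem 3, $u$ need not be $C^2$).** Let $N=1$. On $[-\frac14,0]$ take the data and the solution of Example 9.1 with $t=0$.

For small $x\ge0$, keep the same $V^i$ and solve the ordinary differential equations $(J^i)'=\theta^i-1$, $\theta^i=e^{s^i}$, with $u(0)=(1,0)$ and $u'(0)=0$. Then
$$J^1=-x/2+O(x^2),\qquad J^2=x/2+O(x^2),\qquad (u^1)''(0+)=-1.$$

Take a smooth cutoff $0\le\chi\le1$ that equals $1$ near $0$, has small support, and satisfies $|x\chi'|\le\frac12$. On $[0,\frac14]$ keep $u(0)$ and redefine
$$\theta^i=1+(\chi J^i)'>0,\qquad(u^i)'=\chi J^i/\theta^i,\qquad V^i=\log\theta^i-\tfrac12|(u^i)'|^2-u^i,\qquad\nu=0.$$
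The $V^i$ are unchanged near $0$ and constant near $\frac14$. Both $z^{12}$ and $z^{21}$ are negative on $(0,\frac14]$.

Even reflection about $\pm\frac14$ gives smooth periodic potentials and a solution for which $(u^1)''$ jumps at $0$.

**Example 9.3 (without (P), $u$ need not be $C^1$ or $W^{2,2}$).** Let $N=d=1$, $0<\alpha\le1$ and $H=p^2/2+M\cos2\pi x$, with $M>3/2$. By uniqueness, $u$ is even about $\frac12$.

If $u$ were $C^1$, then $u'(\frac12)=0$, and (1) would give $u(\frac12)\ge M$. On the other hand, $\int\theta=1$, so by (1) and Jensen's inequality,
$$u(\tfrac12)\le\int u+\int|u'|\le\int\big(u+\tfrac12|u'|^2\big)+\tfrac12=\int\theta^\alpha+\tfrac12\le\tfrac32.$$
So $u$ is Lipschitz but not $C^1$, and hence not in $W^{2,2}$. Taking $u^i=u(x_1)$ and $\nu=0$ gives the same example for all $N$ and $d$.
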